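\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbf E}
\newcommand{\Prob}{\mathbf P}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\eu}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Determinantal point processes from quivers]{Determinantal point processes in the plane from random representations of quivers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Products of independent Ginibre or truncated unitary matrices and their inverses have determinantal eigenvalues. Such a product is a random representation of a cyclic quiver. We prove that the eigenvalues are determinantal for every finite quiver, every dimension vector and all independent P\'olya matrices on the arrows, with or without densities. No larger class of bi-unitarily invariant laws of full rank has this property. For the product of two random oblique projections we compute the kernel and the limiting spectral distribution.
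\end{abstract}

\maketitle

\section{Introduction and main results}

Ginibre \cite{Gin} found that the eigenvalues of an $n\times n$ matrix with independent standard complex Gaussian entries have a joint law of the form
\begin{equation}\label{gas}
\frac1Z\,|\Delta(z)|^2\prod_{i=1}^n\mu(dz_i),\qquad \Delta(z)=\prod_{i<j}(z_i-z_j).
\end{equation}
Such a law is a determinantal point process. Its kernel is the projection in $L^2(\mu)$ onto the polynomials of degree less than $n$, and we call $\mu$ its weight.

The same form was obtained by \.Zyczkowski and Sommers \cite{ZS} for corners of Haar unitary matrices, by Krishnapur \cite{Kri} for the ratio of two Ginibre matrices, and by Akemann and Burda \cite{AB} for products of Ginibre matrices. Adhikari, Reddy, Reddy and Saha \cite{ARRS} proved it for $A_1^{\epsilon_1}\cdots A_k^{\epsilon_k}$, $\epsilon_i=\pm1$, with Ginibre or truncated unitary factors, and for products of rectangular Gaussian matrices. See also \cite{ABKN,IK}.

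The most general result known to us is that of Kieburg and K\"osters \cite{KK1,KK2}. They isolated a class of bi-unitarily invariant densities, later named P\'olya ensembles \cite{FKK}, which is closed under products and inverses and satisfies \eqref{gas}. Rectangular versions appear in \cite{Kie}. In all these results the matrices are arranged along one cycle, and the spectrum is rotation invariant.

This leaves two questions. Which other arrangements of independent matrices lead to \eqref{gas}, and which laws may the matrices have? To answer them we need some terminology.

\medskip
\noindent\textbf{Eigenvalues of a representation.}
A \emph{quiver} is a finite directed graph, with loops and multiple arrows allowed. An arrow $a$ goes from $ta$ to $ha$. A \emph{dimension vector} $d$ assigns an integer $d(x)\ge0$ to each vertex. A \emph{representation} is a family $X=(X_a)$ of complex $d(ha)\times d(ta)$ matrices. These form a vector space $R(d)$, and the isomorphism classes are the orbits of $GL(d)=\prod_xGL(d(x))$ acting by change of basis. ``General'' means outside a proper algebraic subset. Put
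\[
\eu\alpha\beta=\sum_x\alpha(x)\beta(x)-\sum_a\alpha(ta)\beta(ha).
\]
A \emph{brick} is a representation whose only endomorphisms are scalars, and $\beta$ is a \emph{Schur root} if $R(\beta)$ contains a brick. The orbit of such a brick has codimension $1-\eu\beta\beta$.

We use Kac's canonical decomposition \cite{Kac,Sch2}: there is a unique expression $d=\sum m_\beta\beta$ in Schur roots such that a general $X\in R(d)$ is a direct sum of bricks, $m_\beta$ of them of dimension $\beta$. It is characterised by the vanishing of $\Ext(V,W)$ for general pairs $V,W$ with the dimensions of any two different summands.

If $\eu\beta\beta=1$, the root is \emph{real} and its summands are all isomorphic to one fixed brick. If $\eu\beta\beta<0$, then $m_\beta=1$. Point configurations therefore come from the \emph{isotropic} roots, those $\delta$ with $\eu\delta\delta=0$. For these, general bricks are classified by one rational function $z$ on $R(\delta)$, which we construct in Lemma \ref{alg}. It is unique up to a M\"obius transformation, and such transformations preserve the form \eqref{gas}. The values of $z$ on the $m_\delta$ summands of dimension $\delta$ are the \emph{$\delta$-eigenvalues} of $X$. For a single loop they are the usual eigenvalues.

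\medskip
\noindent\textbf{P\'olya matrices.}
For an $M\times N$ matrix $X$ of rank $N$, let $r(X)=(r_1,\dots,r_N)$ be the positive diagonal of the triangular factor in its QR decomposition. We call a random $X$ \emph{P\'olya} if it is bi-unitarily invariant, has rank $N$ almost surely, and $r_1,\dots,r_N$ are independent. If $M<N$, we require this of $X^*$. We assume no density and no moments.

The class contains Gaussian matrices, Haar unitary matrices and their corners of every shape (Lemma \ref{closure}). It also contains the ensembles of Kieburg and K\"osters, since their factorisation of the spherical transform \cite[Section 3]{KK2} is this independence.

\begin{theorem}\label{main}
Take any quiver and any dimension vector $d$, and let the $X_a$ be independent P\'olya matrices. Let $\delta$ be an isotropic root occurring $n$ times in the canonical decomposition of $d$. Then the $\delta$-eigenvalues of $X$, in uniform random order, have the law \eqref{gas} for some non-atomic measure $\mu$ on $\C$. The processes belonging to different isotropic roots are independent.

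If the $X_a$ are standard Gaussian, then $\mu$ is the image under $z$ of $|F(V)|^2e^{-\|V\|^2}dV$, where $F$ is the polynomial \eqref{F} on $R(\delta)$.
\end{theorem}

The products in \cite{ARRS,KK2} are the case of a cycle. The next theorem shows that the P\'olya hypothesis is necessary already for one loop.

\begin{theorem}\label{converse}
Let $X$ be a bi-unitarily invariant, almost surely invertible $n\times n$ random matrix. The following are equivalent.
\begin{enumerate}
\item[(a)] $X$ is P\'olya.
\item[(b)] The eigenvalues have a law of the form \eqref{gas}.
\item[(c)] The eigenvalues are determinantal with a kernel of rank $n$. That is, they have a density $\det[\xi_i(z_j)]\det[\eta_i(z_j)]$ with respect to $m^{\otimes n}$, for some $\sigma$-finite measure $m$.
\end{enumerate}
One can then take for $\mu$ the law of $r_ne^{i\theta}$, with $\theta$ uniform and independent of $r_n$.
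\end{theorem}

Condition (c) covers every $n$-point determinantal process with a Hermitian locally trace class kernel \cite[Section 4.5]{HKPV}.

Our third result works out the simplest quiver that is not a cycle. Collins \cite{Col} showed that the product of two random orthogonal projections gives the Jacobi ensemble on $[0,1]$. We make the projections oblique.

\begin{theorem}\label{jacobi}
Let $n\geq1$, $k,l\ge0$ and $N=2n+k+l$. Let $E_1,\dots,E_4$ be independent uniform subspaces of $\C^N$ of dimensions $n$, $N-n$, $n+k$, $n+l$. Let $P$ project onto $E_1$ along $E_2$, and $P'$ onto $E_3$ along $E_4$. The $n$ non-zero eigenvalues of $PP'$ have the law \eqref{gas}, with
\[
\int f\,d\mu=\E\Big[f\Big(\frac{Y_{11}Y_{22}}{\det Y}\Big)|Y_{22}|^{2k}|Y_{21}|^{2l}|\det Y|^{2(n-1)}\Big],
\]
where $Y$ is the product of two independent $2\times2$ Ginibre matrices. The kernel with respect to $\mu$ is
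\[
\mathbb K_n(z,w)=\sum_{j=0}^{n-1}\frac{p_j(z)\overline{p_j(w)}}{\big((n-1-j)!\,(N-n+j)!\big)^2},
\]
where the $p_j$ are the orthonormal Jacobi polynomials for $x^k(1-x)^l\,dx$ on $[0,1]$.
\end{theorem}

Section \ref{s:gauss} proves Theorem \ref{main} for Gaussian matrices, and Section \ref{s:polya} proves it in general. Theorems \ref{converse} and \ref{jacobi} are proved in Sections \ref{s:conv} and \ref{s:kernel}. Section \ref{s:lsd} finds the limiting spectral distribution for Gaussian representations of dimension $n\delta$. The algebra and the Jacobian computation are in the Appendix. We consider complex matrices only.

\medskip
\noindent\textbf{Generalized Schur decomposition.}
The method of \cite{AB,ARRS} is to triangularise all the matrices by one unitary change of basis at each vertex. We do the same, with bricks as diagonal blocks. The Jacobian turns out to be a product of Schofield's determinants \cite{Sch1}. These produce $|\Delta|^2$ times one-point weights which, at first sight, differ from point to point. The symmetry of the eigenvalues then forces the weights to be proportional.

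\section{Gaussian representations}\label{s:gauss}

For $V\in R(\alpha)$ and $W\in R(\beta)$, consider the linear map
\[
\mathcal D^V_W:\bigoplus_x\C^{\beta(x)\times\alpha(x)}\to\bigoplus_a\C^{\beta(ha)\times\alpha(ta)},\qquad
\varphi\mapsto(\varphi_{ha}V_a-W_a\varphi_{ta})_a .
\]
Its kernel is $\Hom(V,W)$ and its cokernel is $\Ext(V,W)$, so their dimensions differ by $\eu\alpha\beta$. If $\eu\alpha\beta=0$, put $c(V,W)=\det\mathcal D^V_W$.

We divide $d$ into \emph{blocks}: one block $m_\beta\beta$ for each real root, and one block for each copy of any other root. The next two lemmas are proved in the Appendix.

\begin{lemma}\label{alg}
\begin{enumerate}
\item[(i)] Let $\delta$ be an isotropic Schur root. There are a dense invariant Zariski-open set $\Omega_\delta$ of bricks, and regular functions $z,s,s'$ on it, such that
\begin{equation}\label{cfact}
c(V,W)=s(V)\,s'(W)\,\big(z(V)-z(W)\big)\qquad(V,W\in\Omega_\delta).
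\end{equation}
Here $s$ and $sz$ are polynomials, $ss'$ has no zeros on $\Omega_\delta$, and $z(V)=z(W)$ exactly when $V\cong W$.
\item[(ii)] The blocks can be listed as $\alpha_1,\dots,\alpha_\ell$, with the copies of each root adjacent, so that $\eu{\alpha_i}{\alpha_j}=0$ for $i<j$.
\item[(iii)] If $i<j$ belong to different roots, then on $R(\alpha_i)\times R(\alpha_j)$ we have $c(V,W)=f_{ij}(V)g_{ij}(W)$ with non-zero polynomials $f_{ij},g_{ij}$.
\end{enumerate}
\end{lemma}

Let $\mathcal T\subset R(d)$ consist of the $T$ for which every $T_a$ is block upper triangular with respect to $\alpha_1,\dots,\alpha_\ell$. Write $T_{ii}\in R(\alpha_i)$ for the diagonal blocks, and let $K=\prod_xU(d(x))$.

\begin{lemma}\label{schur}
The eigenvalues are defined and continuous on a dense Zariski-open set $\mathcal O\subset R(d)$. Let $X$ have a $K$-invariant density $\phi$, and order its eigenvalues uniformly at random within each root. Their joint law is that of the $z(T_{ii})$, for $\alpha_i$ isotropic, where $T\in\mathcal T$ has density
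\[
C\,\phi(T)\prod_{i<j}|c(T_{ii},T_{jj})|^2
\]
and $C$ does not depend on $\phi$.
\end{lemma}

We use the chordal metric $\chi(z,w)=|z-w|\big((1+|z|^2)(1+|w|^2)\big)^{-1/2}\le1$ on the Riemann sphere. With $\nu=(1+|z|^2)^{n-1}\mu$, the law \eqref{gas} becomes
\begin{equation}\label{sphere}
\frac1Z\prod_{i<j}\chi(z_i,z_j)^2\prod_i\nu(dz_i).
\end{equation}

\begin{lemma}\label{product}
Suppose that $X$ has a $K$-invariant density $\phi$ such that, for almost all diagonal blocks,
\begin{equation}\label{split}
\int\phi(T)\prod_{i<j}dT_{ij}=\prod_i\phi_i(T_{ii}).
\end{equation}
Then the processes of the isotropic roots are independent, and each has the form \eqref{sphere} with $\nu$ finite and non-atomic.
\end{lemma}

\begin{proof}
By Lemmas \ref{alg} and \ref{schur}, the diagonal blocks $V_i=T_{ii}$ have a density
\[
\prod_iw_i(V_i)\prod_\delta\ \prod_{i<j,\ \alpha_i=\alpha_j=\delta}\chi\big(z(V_i),z(V_j)\big)^2,
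\]
where $\delta$ runs over the isotropic roots. This gives the independence.

For one $\delta$, renumber its blocks $1,\dots,n$. The eigenvalues have the law $\prod_{i<j}\chi(z_i,z_j)^2\,\nu_1(dz_1)\cdots\nu_n(dz_n)$, where $\nu_i$ is a positive multiple of the image of $w_i\,dV$ under $z$. Each $\nu_i$ is non-zero and non-atomic.

Integrating out all variables except $z_i$ leaves a positive lower semicontinuous function on the sphere. It is bounded below by a positive constant, so $\nu_i$ is finite. The law is symmetric, and $\prod\chi^2$ is symmetric and vanishes only on a null set. Hence $\nu_1\otimes\dots\otimes\nu_n$ is symmetric, and the $\nu_i$ are proportional.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} for Gaussian matrices]
Condition \eqref{split} holds with $\phi_i(V)\propto e^{-\|V\|^2}$. We read off the weight from the first copy of $\delta$, say block $i_0$. It is the first argument of $c$ in all $n-1$ factors \eqref{cfact} that involve it. So $\mu$ is the image of $|F|^2e^{-\|V\|^2}dV$, with
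\begin{equation}\label{F}
F(V)=s(V)^{n-1}\prod_{i<i_0}c(W_i,V)\prod_{j\ge i_0+n}c(V,W_j).
\end{equation}
Here the $W_i\in R(\alpha_i)$ are fixed and general. By Lemma \ref{alg}(iii), their choice only changes $F$ by a constant.
\end{proof}

\begin{remark}
(i) Take a cycle with $k$ vertices. Let arrow $j$ point from $j+1$ to $j$ if $\epsilon_j=1$, and the other way if $\epsilon_j=-1$. Then $\delta=(1,\dots,1)$, and the eigenvalues for $d=n\delta$ are those of $A_1^{\epsilon_1}\cdots A_k^{\epsilon_k}$. For $V=(x_1,\dots,x_k)$, put $p=\prod_{\epsilon_j=1}x_j$ and $q=\prod_{\epsilon_j=-1}x_j$. Expanding the determinant gives $c(V,W)=\pm(p(V)q(W)-q(V)p(W))$. So $z=p/q$ and $F=q^{n-1}$, which is Theorem 1 of \cite{ARRS}. Other dimension vectors give rectangular products.

(ii) Cycles are the extended Dynkin diagrams of type $\tilde A$. Theorem \ref{jacobi} is of type $\tilde D_4$. Type $\tilde E_6$ attaches a determinantal process to three independent uniform flags $\C^n\subset\C^{2n}\subset\C^{3n}$. The theorem applies equally to wild quivers.
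\end{remark}

\section{P\'olya matrices on the arrows}\label{s:polya}

In this section $X$ is $M\times N$ with $M\ge N$. For $M<N$ one takes adjoints and reverses the order of the blocks.

Let $X$ and $H$ be independent, bi-unitarily invariant and of full rank, with $H$ of size $M'\times M$ and $M'\ge N$. Write $X=UR$ for the QR decomposition. Then $HU$ is independent of $X$ and has the law of $H_0$, the first $N$ columns of $H$. Therefore
\begin{equation}\label{rmult}
r(HX)\overset{d}{=}r(H_0)\,r(X),
\end{equation}
a coordinatewise product of independent vectors.

\begin{lemma}\label{closure}
Gaussian matrices are P\'olya. If $X$ is P\'olya, then so is $HX$ for an independent P\'olya $H$ with $M'\ge M$. So is the matrix formed by any $M'\ge N$ rows of $X$.
\end{lemma}

\begin{proof}
For a Gaussian matrix the $r_j^2$ are independent Gamma$(M-j+1)$ variables. In particular the characteristic function of $\log r$ has no zeros. The second claim follows from \eqref{rmult}.

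For the third, let $H$ consist of $M'$ rows of a Haar unitary matrix. If $X$ is Gaussian, so is $HX$, and dividing characteristic functions in \eqref{rmult} shows that $r(H_0)$ has independent coordinates. Now apply \eqref{rmult} to any P\'olya $X$.
\end{proof}

Any set of columns of a Haar unitary matrix has $r_j=1$, so all its corners are P\'olya.

We need one fact from harmonic analysis, the injectivity of the spherical transform of $GL(N,\C)$ on integrable functions (\cite[Chapter IV]{Hel}, \cite[Section 2.2]{KK2}). That transform is the integral of $\prod r_j^{it_j}$, so the fact reads as follows.

\begin{itemize}
\item[(U)] A finite, absolutely continuous measure on positive definite matrices that is invariant under unitary conjugation is determined by its image under $A\mapsto r(A^{1/2})$.
\end{itemize}

\begin{lemma}\label{blocks}
Let $X$ be P\'olya with a density $\phi$, chosen to be a function of the singular values. Let $M=\sum M_i$ and $N=\sum N_i$ with $M_i\ge N_i\ge0$. Then \eqref{split} holds for block upper triangular $T$ with diagonal blocks of sizes $M_i\times N_i$.
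\end{lemma}

\begin{proof}
Write $X=(X_1\ X_2)$, where $X_1$ has $N_1$ columns, and put $A_1=X_1^*X_1$. Choose a unitary $u$, measurably in $X_1$, with
\[
u^*X=\begin{pmatrix}A_1^{1/2}&B\\0&Y\end{pmatrix},
\]
and put $A_2=Y^*Y$. Then $r(X)=(r',r'')$, where $r'=r(A_1^{1/2})$ and $r''=r(A_2^{1/2})$. Right invariance of $X$ shows that the law of $(A_1,A_2)$ is invariant under separate unitary conjugations.

For a Borel set $S$, the measures $\Prob(A_1\in\cdot\,,r''\in S)$ and $\Prob(A_1\in\cdot)\,\Prob(r''\in S)$ have the same image under $r'$. By (U) they are equal, so $A_1$ is independent of $r''$. The same argument, applied to $\Prob(A_2\in\cdot\,,A_1\in S)$, shows that $A_1$ and $A_2$ are independent.

The pair $(X_1,Y)$ has the density
\[
\int\phi\begin{pmatrix}A_1^{1/2}&B\\0&Y\end{pmatrix}dB,
\]
which depends only on $(A_1,A_2)$. Hence $X_1$ and $Y$ are independent, and this integral equals $\phi_1(A_1)\psi(Y)$ almost everywhere. Here $\psi$ is the density of $Y$, which is a P\'olya matrix.

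Now let $T$ have two diagonal blocks $T_{11}$ and $T'$, and corner $T_{12}$. Rotate the first $M_1$ rows so that $T_{11}$ becomes $(T_{11}^*T_{11})^{1/2}$ followed by zero rows. This splits $T_{12}$ into $N_1$ rows $B$ and $M_1-N_1$ rows $B'$, so
\[
\int\phi(T)\,dT_{12}=\phi_1(T_{11}^*T_{11})\int\psi\binom{B'}{T'}dB'=\phi_1(T_{11}^*T_{11})\,\phi'(T').
\]
The function $\phi'$ is the density of the last $M-M_1$ rows of $Y$, which form a P\'olya matrix by Lemma \ref{closure}.

Both sides depend only on $(T_{11}^*T_{11},T'^*T')$, so the identity fails only on a null set of such pairs. The polynomial map $T'\mapsto T'^*T'$ sends the block triangular matrices onto the positive semidefinite cone, because $M_i\ge N_i$. It therefore pulls back null sets to null sets. So the identity also holds for almost every block triangular $T'$, and induction finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
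A general $X_a$ has full rank and is equivalent to a direct sum of blocks of sizes $\alpha_i(ha)\times\alpha_i(ta)$. So for each arrow, either all these blocks have at least as many rows as columns, or all have at most as many. If the $X_a$ have densities, Lemma \ref{blocks} gives \eqref{split} arrow by arrow, and Lemma \ref{product} applies.

Now drop the densities. First, $X$ almost surely avoids any given proper algebraic subset. Indeed, $X$ has the law of $(u_aX_av_a)_a$ with independent Haar unitaries $u_a,v_a$. For fixed $X_a$ of full rank, these tuples are Zariski dense in $R(d)$, since unitary groups are Zariski dense in general linear groups. A non-zero polynomial on $R(d)$ thus gives a non-zero real analytic function of $(u,v)$, which vanishes with probability zero.

In particular $X\in\mathcal O$ almost surely. Also, no fixed $w$ is an eigenvalue with positive probability. The set where $w$ is an eigenvalue is constructible and, by the Gaussian case, Lebesgue null, so it lies in a proper algebraic subset.

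Let $H_L=u(G^*G/L)^{1/2}$, where $u$ is Haar unitary of size $M$ and $G$ is an independent $L\times M$ Gaussian matrix, $L\geq M$. This is a P\'olya matrix with a density, and it converges in law to $u$ as $L\to\infty$. Multiply each $X_a$ by an independent such matrix on its longer side. By Lemma \ref{closure} we get P\'olya matrices with densities that converge in law to $X_a$. The joint law of the eigenvalues converges too, so independence passes to the limit.

For a fixed $\delta$, the approximating laws $\Prob_L$ have the form \eqref{sphere} with probability measures $\nu_L$. Pass to a subsequence with $\nu_L\to\nu$ on the sphere. Suppose that $\nu$ has finite support $S$, and let $S_\varepsilon$ be its $\varepsilon$-neighbourhood. If no $z_i$ lies in $S_{2\varepsilon}$, then moving $z_1$ into $S_\varepsilon$ multiplies $\prod\chi^2$ by at least $\varepsilon^{2(n-1)}$. Hence
\[
\Prob_L(\text{no point in }S_{2\varepsilon})\le\varepsilon^{-2(n-1)}\,\nu_L(S_{2\varepsilon}^c)/\nu_L(S_\varepsilon)\longrightarrow0 .
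\]
Then $X$ would almost surely have an eigenvalue in $S$, which we have excluded.

So $\nu$ has infinite support, the normalising constants converge to a positive limit, and the limit law is \eqref{sphere}. An atom of $\nu$ would be an eigenvalue with positive probability, so there is none.
\end{proof}

\section{Necessity of the P\'olya condition}\label{s:conv}

\begin{proof}[Proof of Theorem \ref{converse}]
Theorem \ref{main} gives (a)$\Rightarrow$(b), and (b)$\Rightarrow$(c) is Vandermonde's identity. We first show that the law of the eigenvalues is always $|\Delta|^2\sigma$, where
\begin{equation}\label{sigma}
\int g\,d\sigma=C_n\,\E\Big[\prod_jr_j^{-2(n-j)}\int_{[0,2\pi]^n} g(r_1e^{i\theta_1},\dots,r_ne^{i\theta_n})\,d\theta\Big].
\end{equation}
For densities this is essentially in \cite{KK1}. Let $h(r)$ be the integral of the density over the upper triangular matrices with diagonal $r$. Up to constants depending only on $n$, the eigenvalues have density $|\Delta(z)|^2h(|z_1|,\dots,|z_n|)$, and $r$ has density $h(r)\prod r_j^{2(n-j)+1}$. This proves \eqref{sigma}. In general, apply it to $H_LX$ and let $L\to\infty$, with continuous test functions of compact support in $(\C\setminus0)^n$. Under (b), the last coordinate of \eqref{sigma} gives the stated form of $\mu$.

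Now assume (c), with $n\geq2$. Absorbing a factor into $\xi$, we may take $m$ to be the law of one eigenvalue. Then $m$ is rotation invariant, and the vectors $\xi(z),\eta(z)\in\C^n$ are non-zero almost everywhere. By \eqref{sigma},
\begin{equation}\label{D}
\det[\xi_i(z_j)]\det[\eta_i(z_j)]=|\Delta(z)|^2f(|z_1|,\dots,|z_n|)\quad\text{a.e.}
\end{equation}
for a symmetric $f\ge0$. It suffices to show that $f$ is a product, since \eqref{sigma} then makes the $r_j$ independent.

\emph{Step 1.} Fix $z_3,\dots,z_n$ outside a null set, and let $t$ be their moduli. Each determinant in \eqref{D} is a sum of two products of a function of $z_1$ and a function of $z_2$. So for almost every $w$, the function $z\mapsto|z-w|^2f(|z|,|w|,t)$ lies in a fixed space of dimension at most $4$. Varying the argument of $w$, we see that for almost every $y$ this space contains
\[
zf(|z|,y,t),\qquad\bar zf(|z|,y,t),\qquad(|z|^2+y^2)f(|z|,y,t).
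\]
Two linearly independent functions $f(\cdot,y,t)$ would give five independent functions here. So they are all proportional, and by symmetry $f(x,y,t)=a_t(x)a_t(y)$ almost everywhere, with $a_t\geq0$.

\emph{Step 2.} Thus, for almost all $(y,y',t)$ with $f(y',y,t)>0$, the function $f(\cdot,y',t)$ is a positive multiple of $f(\cdot,y,t)$. Choose $(y_2,\dots,y_n)$ outside a null set so that $a=f(\cdot,y_2,\dots,y_n)$ is non-zero, and let $S=\{a>0\}$. Replace $y_2,\dots,y_n$ one at a time by points of $S$. We find that $f(\cdot,x_2,\dots,x_n)$ is a positive multiple of $a$ for almost all $x_2,\dots,x_n\in S$.

\emph{Step 3.} Let $\tilde S=\{z:|z|\in S\}$. By Step 2, both determinants in \eqref{D} are non-zero almost everywhere on $\tilde S^n$. Hence, for every hyperplane of $\C^n$, the set of $z\in\tilde S$ with $\xi(z)$ in that hyperplane is null. The same holds for $\eta$.

Start from almost any $z_1\in\C$ and add points $z_2,\dots,z_n\in\tilde S$ one at a time. The vectors $\xi(z_j)$ stay independent almost everywhere, and so do the $\eta(z_j)$. Thus \eqref{D} is non-zero almost everywhere on $\C\times\tilde S^{n-1}$, and Step 2 forces $a>0$ almost everywhere. The symmetric function $f(x)/\prod_ja(x_j)$ now does not depend on $x_1$, so it is constant.
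\end{proof}

\begin{remark}
(i) Let $A_1,\dots,A_k$ be any independent, bi-unitarily invariant, invertible matrices. By \eqref{rmult}, their product satisfies (c) if and only if the vector $r(A_1)\cdots r(A_k)$ has independent coordinates.

(ii) Let $X$ be $M\times N$, bi-unitarily invariant and of rank $N$, and let $G$ be an independent $N\times M$ Gaussian matrix. Dividing characteristic functions in \eqref{rmult} shows that $GX$ is P\'olya only if $X$ is. So for every matrix shape, each invariant law of full rank outside our class violates the conclusion of Theorem \ref{main} on a cycle of length two.
\end{remark}

\section{Orthogonal polynomials and kernels}\label{s:kernel}

Here we prove Theorem \ref{jacobi}. Orthogonality of Jacobi polynomials in a complex cross-ratio was found by Freidel, Krasnov and Livine \cite{FKL} in their study of $SU(2)$ intertwiners. We give a direct computation that includes the norms.

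\begin{proof}[Proof of Theorem \ref{jacobi}]
Take four arrows pointing to a central vertex, and let $E_i$ be the range of a Gaussian matrix on arrow $i$. Then
\[
d=n\delta+k\beta+l\beta',\qquad\delta=(2;1,1,1,1),\quad\beta=(1;0,1,1,0),\quad\beta'=(1;0,1,0,1).
\]
A point $V\in R(\delta)$ is four vectors $v_i\in\C^2$. Write $[ij]=\det(v_i,v_j)$. Let $B,B'$ be the bricks of dimensions $\beta,\beta'$ whose non-zero maps equal $1$. Up to sign,
\[
c(V,B)=[14],\quad c(B,V)=[23],\quad c(V,B')=[13],\quad c(B',V)=[24],
\]
and $c(B,B')$, $c(B',B)$ are non-zero.

Four distinct lines form a brick and are classified by $z=[14][32]/([12][34])$. For $W\in R(\delta)$, the polynomial $c(\cdot,W)$ is $SL_2$-invariant and linear in each $v_i$. So it is a combination of $[12][34]$ and $[14][32]$. It vanishes at $W$, which gives \eqref{cfact} with $s=[12][34]$.

All the required $\Ext$ groups thus vanish, and the expression for $d$ is its canonical decomposition. On $B$ and $B'$ we have $P=0$. On $V$, the operator $PP'$ has rank one and trace $z$. So the non-zero eigenvalues of $PP'$ are the $\delta$-eigenvalues, and \eqref{F} gives $F=[14]^k[13]^l([12][34])^{n-1}$.

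Let $g$ be the adjugate of the matrix $(v_1\ v_2)$, and let $h=(v_3\ v_4)$. These are independent Ginibre matrices, and
\[
Y=gh=\begin{pmatrix}[32]&[42]\\ {[13]}&[14]\end{pmatrix},\qquad\det Y=[12][34].
\]
This proves the formula for $\mu$.

Put $L=2j+k+l$ and $t_j(Y)=Y_{22}^kY_{21}^l(\det Y)^jp_j(z)$. The classical formula
\[
p_j(z)\propto\sum_i\binom{j+l}{i}\binom{j+k}{j-i}z^i(z-1)^{j-i}
\]
shows that $t_j$ is a multiple of the coefficient of $x^jy^{L-j}$ in
\[
(Y_{11}x+Y_{21}y)^{j+l}(Y_{12}x+Y_{22}y)^{j+k}.
\]
So $t_j$ is a matrix coefficient of $\pi_j=\operatorname{Sym}^L\C^2$. For Haar $Y\in SU(2)$, the variable $z=|Y_{11}|^2$ is uniform on $[0,1]$, so $t_j$ has $L^2$ norm $1$. Hence $t_j(Y)=\sqrt{L+1}\,\langle\pi_j(Y)e,e'\rangle$ for unit vectors $e,e'$.

We have $Fp_j(z)=(\det Y)^{n-1-j}t_j(Y)$. Insert a Haar element of $SU(2)$ between $g$ and $h$, and use Schur's orthogonality relations. They give $\int p_i\overline{p_j}\,d\mu=0$ for $i\ne j$, and
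\[
\int|p_j|^2d\mu=\E\big[|\det h|^{2(n-1-j)}\|\pi_j(h)e\|^2\big]\;\E\big[|\det g|^{2(n-1-j)}\|\pi_j(g^*)e'\|^2\big].
\]
By Schur's lemma, neither factor depends on the unit vector. At the highest weight vector, each equals
\[
\E\,r_1^{2(n-1-j+L)}\;\E\,r_2^{2(n-1-j)}=(N-n+j)!\,(n-1-j)!,
\]
since $r_1^2$ and $r_2^2$ are Gamma$(2)$ and Gamma$(1)$. This gives the kernel.
\end{proof}

\section{Limiting spectral distributions}\label{s:lsd}

Let $\delta$ be an isotropic Schur root of any quiver. By \eqref{cfact}, the canonical decomposition of $n\delta$ consists of $n$ copies of $\delta$. Define
\[
\Phi(w)=\inf\big\{\|V\|^2-\log|s(V)|^2:\ V\in R(\delta),\ s(V)\ne0,\ z(V)=w\big\}.
\]

\begin{theorem}\label{lsd}
Let $X\in R(n\delta)$ have independent centred complex Gaussian entries of variance $1/n$. As $n\to\infty$, the empirical distribution of its eigenvalues converges almost surely to the unique probability measure minimising
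\[
I(\sigma)=\iint\Big(\log\frac1{|z-w|}+\frac{\Phi(z)+\Phi(w)}2\Big)\,d\sigma(z)\,d\sigma(w).
\]
\end{theorem}

\begin{proof}
We run the large deviation upper bound of \cite{BG} on $R(\delta)\cong\C^D$, and bound the partition function by a Bernstein--Markov inequality as in \cite{Ber}. Let $b(V,W)=s(V)s(W)(z(V)-z(W))$, a polynomial, and put
\[
\kappa(V,W)=-\log|b(V,W)|+\tfrac12\big(\|V\|^2+\|W\|^2\big)\ \ge\ \tfrac14\big(\|V\|^2+\|W\|^2\big)-C.
\]
By \eqref{F}, the eigenvalues have the law of the $z(V_i)$, where $(V_1,\dots,V_n)$ has density
\[
\frac1{Z_n}\prod_{i<j}|b(V_i,V_j)|^2\prod_ie^{-n\|V_i\|^2}=\frac1{Z_n}\exp\Big(-\sum_{i\ne j}\kappa(V_i,V_j)-\sum_i\|V_i\|^2\Big).
\]
The functional $J(\nu)=\iint\kappa\,d\nu\,d\nu$ has compact sublevel sets. It attains a finite minimum at some $\nu_*$, which has a finite second moment.

Every polynomial $G$ on $\C^{nD}$ satisfies $\sup|G|^2e^{-n\|\cdot\|^2}\le(n/\pi)^{nD}\int|G|^2e^{-n\|\cdot\|^2}$. Take $G=\prod_{i<j}b(V_i,V_j)$, and bound the logarithm of the supremum below by its average under $\nu_*^{\otimes n}$. This gives $\log Z_n\ge-n^2J(\nu_*)-O(n\log n)$.

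Define $J_M$ like $J$, with $\min(\kappa,M)$ in place of $\kappa$. Let $\nu_n$ be the empirical measure of the $V_i$. For a closed set $\mathcal F$ of probability measures,
\[
\Prob(\nu_n\in\mathcal F)\le Z_n^{-1}\pi^{nD}\exp\big(nM-n^2\inf_{\mathcal F}J_M\big).
\]
As $M\to\infty$ we have $\inf_{\mathcal F}J_M\uparrow\inf_{\mathcal F}J$, because any sequence on which $J_M$ stays bounded is tight. So $\nu_n$ leaves a given neighbourhood of the minimisers of $J$ with probability at most $e^{-cn^2}$, for large $n$.

If $J(\nu)<\infty$, then $\nu(s=0)=0$, so $z$ is continuous $\nu$-almost everywhere. Moreover $J(\nu)\ge I(z_*\nu)$. The function $\|V\|^2-\log|s|^2$ has compact sublevel sets, so where $\Phi$ is finite its infimum is attained by a measurable choice of $V$. Lifting $\sigma$ by this choice gives equality. Hence every minimiser of $J$ maps to a minimiser of $I$.

Finally, $I$ is the strictly convex energy $\iint\log(1/\chi)\,d\sigma\,d\sigma$ plus the integral of $\Phi-\log(1+|z|^2)$, a function that is bounded below. So its minimiser is unique, and the Borel--Cantelli lemma completes the proof.
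\end{proof}

\begin{corollary}
For $k=l=0$ in Theorem \ref{jacobi}, the empirical distribution of the non-zero eigenvalues of $PP'$ converges almost surely to the density
\[
\frac1{2\pi\,|z|\,|1-z|\,\big(1+|z|+|1-z|\big)}.
\]
\end{corollary}

\begin{proof}
Optimising over the lengths of the $v_i$ gives $\Phi=4+2\log\inf\big(\prod_i|v_i|/|[12][34]|\big)$. For $z\ne0,1$, the fibre of $z$ is the orbit of the vectors $(\pm t,1),(1,\pm t)$, where $z=(1+t^2)^2/4t^2$.

These four vectors have equal length, and $\sum v_iv_i^*$ is scalar. For $g\in SL_2$, Jensen's inequality gives
\[
\sum_i\log\frac{|gv_i|^2}{|v_i|^2}\ge\sum_i\frac{v_i^*\log(g^*g)v_i}{|v_i|^2}=0.
\]
So they attain the infimum, which is $(1+|t|^2)^2/4|t|^2=(1+|z|+|1-z|)/2$. Thus $\Phi=2\log(1+|z|+|1-z|)$ up to a constant.

The stated density is the Laplacian of $\Phi/4\pi$. It defines a probability measure $\sigma$, because $\Phi=2\log|z|+O(1)$ at infinity. The function $\Phi-2\int\log|z-w|\,d\sigma(w)$ is harmonic with at most logarithmic growth, so it is constant. By convexity, $\sigma$ minimises $I$.
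\end{proof}

\section{Appendix}

\noindent\textbf{Homomorphisms between general bricks.}
The inequality \eqref{stab} below is Schofield's \cite{Sch2}. That the moduli of an isotropic root form a rational curve is also known \cite{Sch3}, and its semi-invariants are studied in \cite{PW}. We give direct proofs of what we need. We use the standard fact that $\Ext(V,W)=0$ persists when $V$ is replaced by a subrepresentation or $W$ by a quotient.

For a Schur root $\beta$, let $\Omega_\beta$ be the set of bricks $V\in R(\beta)$ such that every dimension vector of a subrepresentation of $V$ occurs in every member of $R(\beta)$. Having a subrepresentation of a given dimension is a closed condition. So $\Omega_\beta$ is dense, open and invariant.

Suppose that $V\in\Omega_\beta$ has a subrepresentation $V'$ of dimension $\gamma\ne0,\beta$. Pairs consisting of a representation and a subrepresentation of dimension $\gamma$ form a variety of dimension $\dim R(\beta)+\eu\gamma{\beta-\gamma}$. It maps onto $R(\beta)$, so $\eu\gamma{\beta-\gamma}\ge0$. Since $V$ is a brick, $\Hom(V/V',V')=0$ and $\Ext(V/V',V')\ne0$, so $\eu{\beta-\gamma}\gamma<0$. Therefore
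\begin{equation}\label{stab}
\eu\gamma\beta>\eu\beta\gamma .
\end{equation}
For a proper non-zero quotient of dimension $\gamma$, the opposite strict inequality follows. We draw two conclusions.

\smallskip
(A) \emph{A non-zero homomorphism between two members of $\Omega_\beta$ is an isomorphism.} Otherwise its image would satisfy both inequalities.

\smallskip
(B) \emph{Let $\alpha\ne\beta$ be roots in the canonical decomposition with $\eu\alpha\beta=0$. Then $\Hom(V,W)=0$ for all $V\in\Omega_\alpha$ and $W\in\Omega_\beta$.} Suppose that some image has dimension $\gamma\ne0$. Then every member of $R(\alpha)$ has a quotient of dimension $\gamma$, and every member of $R(\beta)$ has a subrepresentation of dimension $\gamma$. Apply this to a pair whose $\Ext$ groups vanish in both directions. We get
\[
\eu{\alpha-\gamma}\beta\ge0,\qquad\eu\alpha{\beta-\gamma}\ge0,\qquad\eu\gamma\alpha\ge0,\qquad\eu\beta\gamma\ge0 .
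\]
Thus $\eu\gamma\beta\le0\le\eu\beta\gamma$ and $\eu\alpha\gamma\le0\le\eu\gamma\alpha$. By \eqref{stab} and its opposite, $\gamma=\beta$ and $\gamma=\alpha$, a contradiction.

\smallskip
For a real root $\beta$ with brick $B$, let $\Omega_{m\beta}$ be the orbit of $B^{\oplus m}$. It is open because $\Ext(B,B)=0$.

\begin{proof}[Proof of Lemma \ref{alg}]
(i) Let $W\in\Omega_\delta$. By (A), the zeros of $c(\cdot,W)$ in $\Omega_\delta$ form the orbit of $W$, an irreducible hypersurface. The zero is simple. Indeed, $\mathcal D^W_W$ has kernel $\C\cdot\mathrm{id}$ and a one-dimensional cokernel, and $\mathcal D^{W+tY}_W(\mathrm{id})=tY$, where $Y$ can be chosen outside the image.

So $c(\cdot,W)=f_Wh_W$, where $h_W$ is an irreducible equation of the orbit closure. The factor $f_W$ is a monomial in the equations of the finitely many hypersurfaces outside $\Omega_\delta$. Shrink $\Omega_\delta$ so that $f_W=f$ and $\deg h_W$ do not depend on $W$.

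The group $GL(\delta)$ multiplies $c(\cdot,W)$ by a character that does not depend on $W$. So the ratios $h_W/h_{W'}$ are invariant. Fix non-isomorphic $W_0,W_1\in\Omega_\delta$, and put $p=h_{W_0}$ and $q=h_{W_1}$. They have no common zero in $\Omega_\delta$.

For $W\in\Omega_\delta$, the polynomial $q(W)p-p(W)q$ is non-zero, vanishes on the orbit of $W$, and has degree at most $\deg h_W$. It is therefore a non-zero multiple of $h_W$. Remove the zeros of $q$ from $\Omega_\delta$. Then \eqref{cfact} holds with $z=p/q$ and $s=fq$, and (A) shows that $z$ separates isomorphism classes.

(ii) Choose general bricks, one for each distinct root, with vanishing $\Ext$ groups between them. For distinct roots, $\eu\alpha\beta$ is then the dimension of the $\Hom$ space. We use the lemma of Happel and Ringel (\cite[Lemma 4.1]{HR}; see \cite[\S2]{CB} for arbitrary quivers): if $V,W$ are indecomposable and $\Ext(W,V)=0$, then every non-zero map $V\to W$ is injective or surjective.

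Suppose there were a directed cycle of non-zero maps between our distinct bricks. By dimension, it would contain a proper surjection followed by a proper injection. Their composite is non-zero and neither injective nor surjective. This contradicts the lemma, or the brick property if its two ends coincide. So the roots can be ordered with no maps from earlier to later ones. For two copies of one isotropic root, $\eu\delta\delta=0$.

(iii) By (B), $c$ has no zeros on $\Omega_{\alpha_i}\times\Omega_{\alpha_j}$. Each irreducible component of its zero set therefore has the form $S\times R(\alpha_j)$ or $R(\alpha_i)\times S$. So each irreducible factor of $c$ involves only one of the two arguments.
\end{proof}

\begin{proof}[Proof of Lemma \ref{schur}]
Let $\mathcal G$ be the set of $(V_i)\in\prod\Omega_{\alpha_i}$ with $\Ext(V_i,V_j)=0$ for all $i\ne j$. It is dense and open. On it, $\Hom(V_i,V_j)=0$ for $i<j$, by Lemma \ref{alg}(ii).

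Consider the map $GL(d)\times\mathcal G\to R(d)$ sending $(g,V)$ to $g\cdot\bigoplus V_i$. The off-diagonal blocks of its differential are the surjective maps $\mathcal D^{V_i}_{V_j}$, so it is a submersion. Its image $\mathcal O$ is thus Zariski open. By the Krull--Schmidt theorem and the existence of local sections, the eigenvalues are well defined and continuous on $\mathcal O$.

Let $\mathcal T^\circ\subset\mathcal T$ be the full-measure set on which $(T_{ii})\in\mathcal G$, and let $K_0\subset K$ be the block diagonal subgroup. Consider
\[
\Theta:K\times_{K_0}\mathcal T^\circ\to R(d),\qquad(u,T)\mapsto u\cdot T .
\]
The vanishing of $\Ext$ gives $T\cong\bigoplus T_{ii}$, so the image is $\mathcal O$. A point above $X$ is a flag of subrepresentations of $X$ whose successive quotients $(V_i)$ lie in $\mathcal G$.

These quotients are the summands of $X$, with the pairwise non-isomorphic summands of each isotropic root in some order. Every order occurs. It also determines the flag, whose $i$th member is the sum of the images of all maps $V_1\oplus\dots\oplus V_i\to X$. So the fibre consists of exactly one point for each ordering of the eigenvalues.

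It remains to compute the Jacobian, and by invariance we may do so at $(1,T)$. A tangent vector to $K/K_0$ is $Y-Y^*$, with $Y$ strictly block lower triangular. The differential of $\Theta$ is the identity along $\mathcal T$, and $Y^*$ contributes only to $\mathcal T$. Modulo $\mathcal T$, the differential sends $Y$ to the strictly lower part of $(Y_{ha}T_a-T_aY_{ta})_a$. For $j>i$, its $(j,i)$ block is
\[
\mathcal D^{T_{ii}}_{T_{jj}}(Y_{ji})+\text{terms in the }Y_{j'i'}\text{ with }j'-i'>j-i .
\]
This map is complex linear and block triangular, and its diagonal blocks are square by Lemma \ref{alg}(ii). Its real Jacobian is therefore a constant times $\prod_{i<j}|c(T_{ii},T_{jj})|^2$. The change of variables formula completes the proof.
\end{proof}

\end{document}
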